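\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rad}{rad}

\title{Radial Parts of Laplace Operators as Integrals of Motion:\\
A Proof from Polar Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Olshanetsky and Perelomov [1] found that conjugation by a function turns the
radial parts of Laplace operators on a symmetric space into integrals of
motion of a quantum system. Their main theorem ([1], Theorem 2) says exactly
which integrals arise in zero, negative and positive curvature. The
corresponding systems, of types I, II and III, are completely integrable
([1], Theorem 1).

The proof in [1] quotes two results: the structure theorem for the algebra of
Laplace operators, due to Harish-Chandra and Chevalley [2,3], and Berezin's
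lemma that the leading coefficients of an integral are polynomials [4]. It
also needs a calculation with anti-invariants, in which $BC_n$ is a separate
case. The modern approach, due to Dunkl, Heckman and Cherednik, constructs the
integrals for all coupling constants (see [5,6]). To identify them with radial
parts, however, it again uses the Harish-Chandra isomorphism ([7], Theorem 4.4).

In this paper the main theorem is derived directly from polar coordinates.
Berezin's lemma is replaced by one limit along a ray in the Weyl chamber. The
structure theorem is replaced by a sign count and one integration by parts in
flat space. We need no enveloping algebra, Iwasawa decomposition, spherical
functions, Dunkl operators, generators of the ring of invariants, or
classification of root systems.

The contribution is this shorter route, and most of its steps have precedents.
Passing to flat space and comparing leading terms is the plan of [1]; see also
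[8]. The cancellation of poles in Lemma 1 is a familiar device (cf.\ [9]). The
argument of Lemma 2 is Lichnerowicz's [10]. Power sums serve as symbols of
integrals in [5]. Lemma 5 is Chevalley's restriction theorem, which we prove
by Dadok's method [11], with the Fourier transform in place of elliptic
regularity; a related idea occurs in [12].

Two points in [1] need care. The integrals singled out there are taken to form
an algebra, and Sec.~4 shows that this is a real hypothesis. Also, Theorem 1
of [1] includes systems of type V, which do not enter the main theorem. For
these we obtain only time-dependent integrals, which is what the substitution
proposed in [1] gives (Sec.~5).

\section{Symmetric Spaces and Their Quantum Systems}

Let ${\mathcal G}={\mathcal K}+\cL$ be a Cartan decomposition of a real
semisimple Lie algebra without compact factors, and let $\cH\subset\cL$ be a
maximal abelian subspace, $\dim\cH=n$. Denote by $R$, $R_+$, $W$ and $\Lambda$
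the restricted roots, the positive roots, the Weyl group and the open positive
chamber. The multiplicities are $m_\alpha=2\mu_\alpha$, with $m_{2\alpha}=0$
if $2\alpha\notin R$. Sums and products over roots run over $R_+$. Put
$q_\alpha=(q,\alpha)$ and $\rho=\sum\mu_\alpha\alpha$.

These data give three simply connected symmetric spaces $X=G/K$ with $G$
connected. Each has tangent space $\cL$ at the base point $x_0$, with the same
action of $K$, and we write $\Exp\colon\cL\to X$ for the geodesic exponential.
For $X^0=\cL$ the group $G$ is generated by $K$ and the translations.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{Type}&X&a&s(t)=a^{-1}\sinh at&\Omega\\ \hline
\text{I}&X^0&0&t&\Lambda\\
\text{II}&X^-&1&\sinh t&\Lambda\\
\text{III}&X^+&i&\sin t&\{q:\ 0<q_\alpha<\pi,\ \alpha\in R_+\}\\ \hline
\end{array}
\]
Other real or imaginary values of $a$ amount to a change of scale. The quantum
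system on $\Omega$, with the group values of the coupling constants, has the
Hamiltonian
\[
H=\frac{p^2}{2}+U,\qquad U=\sum\frac{g_\alpha^2}{s(q_\alpha)^2},\qquad
g_\alpha^2=\frac12\,\mu_\alpha(\mu_\alpha+2\mu_{2\alpha}-1)|\alpha|^2, \tag{1}
\]
where $p_l=-i\,\partial/\partial q_l$. Put
\[
\xi=\prod s(q_\alpha)^{\mu_\alpha},\qquad \xi_0=\prod q_\alpha^{\mu_\alpha}.
\]

Apart from definitions, we use only the following facts about polar
coordinates ([13], Chaps.~V and VII; [3], Chap.~I, \S5, and Chap.~II, \S3).
\begin{description}
\item[a)] Every $K$-orbit in $\cL$ meets $\cH$ in exactly one $W$-orbit. Every
element of $W$ is induced by an element of $K$.
\item[b)] Let $M$ be the centralizer of $\cH$ in $K$. The map
$(uM,q)\mapsto u\Exp q$ from $K/M\times\Omega$ to $X$ is an analytic local
diffeomorphism with Jacobian ${\rm const}\cdot\xi^2$, and the $K$-orbits are
orthogonal to the flat $\Exp\cH$. For $X^0$ the map is a bijection onto an
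open set of full measure.
\end{description}

A $K$-invariant differential operator $A$ preserves the functions that locally
depend on $q$ alone. Its action on them is its {\em radial part} $\rad A$, and
$\rad(AA_1)=\rad A\,\rad A_1$. By b), the Laplace--Beltrami operator has the
radial part
\[
B=\xi^{-2}\sum_l\partial_l\,\xi^2\,\partial_l . \tag{2}
\]
The $G$-invariant differential operators on $X$ are called {\em Laplace
operators}, and $D$ denotes the algebra of their radial parts.

Operators on $\Omega$ are written as $I(p,q)$, with the momenta on the right.
Their coefficients are taken to be analytic on $\Omega$ and meromorphic at
$q=0$. This gives a meaning to $W$-invariance, $I(wp,wq)=I(p,q)$.

{\bf Definition 1.} {\em An integral of motion} (IM) {\em is an operator $I$
with $[H,I]=0$. The system is completely integrable if it has $n$ commuting}
IM {\em with functionally independent principal symbols.}

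\section{The Mapping $j$ and Complete Integrability}

Put $j(I)=\xi I\xi^{-1}$. This mapping replaces $\partial_l$ by
$\partial_l-\partial_l\log\xi$, and the vector field
\[
\nabla\log\xi=\sum\mu_\alpha\,\frac{s'(q_\alpha)}{s(q_\alpha)}\,\alpha \tag{3}
\]
is meromorphic and $W$-equivariant. So $j$ is an automorphism of the algebra
of operators, and it preserves principal symbols and $W$-invariance.

{\bf Lemma 1.} $j(B)=-2H-a^2\rho^2$.

{\bf Proof.} By (2), $j(B)=\Delta-(\Delta\xi)/\xi$, where $\Delta=-p^2$. We
must therefore show that the $W$-invariant meromorphic function
$F=(\Delta\xi)/\xi-2U-a^2\rho^2$ vanishes. It is enough to take $a=1$, since
the substitution $q\to aq$ and the limit $a\to0$ give the other cases. By (3),
\[
\frac{\Delta\xi}{\xi}-\rho^2=
\sum_{\alpha,\beta}\mu_\alpha\mu_\beta(\alpha,\beta)
(\coth q_\alpha\coth q_\beta-1)
-\sum_\alpha\frac{\mu_\alpha|\alpha|^2}{\sinh^2q_\alpha}. \tag{4}
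\]
We have $\coth^2t-1=\sinh^{-2}t$ and $\coth t\coth2t-1=\frac12\sinh^{-2}t$.
Hence the proportional pairs $\alpha,\beta$ and the last sum together give
$2U$, and $F$ is the sum over the nonproportional pairs.

On the complexification of $\cH$, then, $F$ has at most simple poles, along
the hyperplanes $q_\alpha=i\pi l$, $l\in\mathbb Z$. The reflection in such a
hyperplane is an element of $W$ followed by the translation by
$i\pi l\alpha^\vee$, where $\alpha^\vee=2\alpha/|\alpha|^2$. It preserves $F$,
because all $(\alpha^\vee,\beta)$ are integers. An even function has no simple
pole, so $F$ is entire.

Choose $b\in\Lambda$ with all $(b,\alpha)$ integral. The entire function
$z\mapsto F(q+zb)$ has period $i\pi$, and it tends to zero as
${\rm Re}\,z\to\pm\infty$, since $\coth q_\alpha\coth q_\beta\to1$. By
Liouville's theorem it is zero. $\square$

For a $K$-invariant polynomial $Q$ on $\cL$, define
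\[
(A_Qf)(gx_0)=Q(-i\partial_v)\,f(g\Exp v)\big|_{v=0},\qquad g\in G. \tag{5}
\]
The right side is unchanged when $g$ is replaced by $gu$, $u\in K$. Thus $A_Q$
is a Laplace operator of order $\deg Q$, with analytic coefficients. Every
Laplace operator $A$ has this form. Indeed, $A$ is determined by the
$K$-invariant functional $f\mapsto(Af)(x_0)$, and writing this functional in
the coordinates $v$ gives $Q$.

{\bf Lemma 2.} {\em Laplace operators commute.}

{\bf Proof.} Let $\theta$ be the geodesic symmetry at $x_0$. It is an
involutive isometry that normalizes $G$. Put $A'=\theta A^t\theta$, where
$A^t$ is the transpose with respect to the volume. Then $A\mapsto A'$ is a
linear involution of the algebra of Laplace operators, and it reverses
products.

If $A\ne0$ has order $k$, its principal symbol at $x_0$ is nonzero, because
$G$ is transitive. Transposition and $\theta$ each multiply this symbol by
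$(-1)^k$, so $A'\neq-A$. But $C=A-A'$ satisfies $C'=-C$. Hence $A'=A$ for
every $A$, and $A_1A_2=(A_1A_2)'=A_2A_1$. $\square$

Put $I_Q=j(\rad A_Q)$, so that $j(D)$ consists of the operators $I_Q$. Write
$I_Q^0$ for the operator obtained from the same $Q$ on $X^0$.

{\bf Lemma 3.} {\em Let $Q\neq0$ be $K$-invariant and homogeneous of degree
$k$. Then $I_Q$ is a $W$-invariant} IM {\em of order $k$, with principal
symbol $Q|_{\cH}(p)$. For $q\in\Lambda$ and $\ep\to+0$,}
\[
\ep^kI_Q(\ep^{-1}p,\ep q)=I_Q^0(p,q)+O(\ep), \tag{6}
\]
{\em and for $X^0$ there is no error term.}

{\bf Proof.} Lemmas 1 and 2 give $[H,I_Q]=0$. The orbits are orthogonal to the
flat, so the symbol of order $k$ of $\rad A_Q$ is that of $A_Q$ restricted to
directions tangent to the flat. Since $G$ contains the translations of the
flat, this symbol is $Q|_{\cH}(p)$ at every point. It is nonzero by a).

Near a point of $\cH$ off the walls, let $r(v)\in\cH$ be the polar coordinate
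of $v\in\cL$. It is a component of the local inverse of
$(Z,q)\mapsto e^{{\rm ad}Z}q$, where $Z$ lies in a complement to the Lie
algebra of $M$ in $\mathcal K$. At $Z=0$ all derivatives of this map are
polynomial in $q$, and its Jacobian is ${\rm const}\cdot\xi_0^2$. By the chain
rule, for every multi-index $\gamma$,
\[
(-i\partial_v)^\gamma(\varphi\circ r)\big|_{\cH}=T_\gamma\varphi,
\]
where $T_\gamma$ is an operator with rational coefficients, the same in all
chambers. Since $r(\ep v)=\ep r(v)$, we have
$T_\gamma(\ep^{-1}p,\ep q)=\ep^{-|\gamma|}T_\gamma(p,q)$.

In the coordinates $v$ near $x_0$, write
$A_Q=\sum_{|\gamma|\le k}c_\gamma(v)(-i\partial_v)^\gamma$. The $c_\gamma$ are
analytic, and $c_\gamma(0)$ are the coefficients of $Q$. On $X^0$ the
$c_\gamma$ are constant. Since $\Exp$ commutes with $K$, in all three cases
\[
\rad A_Q=\sum_{|\gamma|\le k}c_\gamma(q)\,T_\gamma \tag{7}
\]
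near $q=0$. This operator is meromorphic at the origin. It is $W$-invariant,
because (7) holds in every chamber and $W$ is induced by $K$.

The scaling in (6) replaces $c_\gamma(q)$ in (7) by
$\ep^{k-|\gamma|}c_\gamma(\ep q)=c_\gamma(0)+O(\ep)$. By (3), we also have
$\ep(\nabla\log\xi)(\ep q)=\nabla\log\xi_0(q)+O(\ep)$, together with all
derivatives in $q$. This gives (6). On $X^0$ both error terms vanish.
$\square$

{\bf Theorem 1.} {\em The systems} (1) {\em of types} I, II {\em and} III
{\em are completely integrable.}

{\bf Proof.} Take $Q_l(v)={\rm tr}\,({\rm ad}\,v)^{2l}|_{\cL}$ for
$1\le l\le|R_+|$. By Lemmas 2 and 3, the $I_{Q_l}$ are commuting IM with
principal symbols
\[
P_l=\sum m_\alpha p_\alpha^{2l},\qquad\text{and}\qquad
\nabla P_l=2l\sum m_\alpha p_\alpha^{2l-1}\alpha .
\]
For generic $p$ the numbers $p_\alpha^2$ are distinct and nonzero, so the
Vandermonde matrix $(p_\alpha^{2l-1})$ is invertible. The gradients then span
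the same space as the roots, namely $\cH$. Hence $n$ of the $P_l$ are
independent. $\square$

\section{The Algebra $\tilde S$ of Integrals}

We recall conditions (27)--(29) of [1]. For $k\ge0$, let $\tilde S^I_k$ be the
space of $W$-invariant IM of type I that have order at most $k$ and satisfy
\[
\ep^kI(\ep^{-1}p,\ep q)=I(p,q),\qquad\ep>0. \tag{8}
\]
Put $\tilde S^I=\bigoplus_k\tilde S^I_k$. For types II and III, an integral is
required to approach such an operator as $q\to0$. We express this as follows.

{\bf Definition 2.} {\em A $W$-invariant} IM {\em is admissible of degree $k$
if, coefficient by coefficient at each $q\in\Lambda$,}
\[
\lim_{\ep\to+0}\ep^kI(\ep^{-1}p,\ep q)=I^0(p,q),\qquad
0\neq I^0\in\tilde S^I_k . \tag{9}
\]
{\em The zero operator is also admissible.}

The relation $I=I^I(1+O(|q|))$ of [1], with $0\ne I^I\in\tilde S^I$, implies
(9): take for $I^0$ the highest component of $I^I$. In particular, all
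elements of $\tilde S^I$ are admissible. In [1] the integrals satisfying these
conditions are taken to form an algebra $\tilde S$. We shall use only that it
is a linear space.

{\bf Lemma 4.} {\em A nonzero $I\in\tilde S^I_k$ has order exactly $k$, and
its principal symbol is a $W$-invariant polynomial in $p$ alone.}

{\bf Proof.} Let $d\le k$ be the order and $\sigma(p,q)$ the principal symbol.
By (8), $\sigma$ is homogeneous of degree $d-k$ in $q$. The terms of order
$d+1$ in $[H,I]=0$ give $\sum p_l\,\partial\sigma/\partial q_l=0$. Take both
$q$ and $p$ in the convex cone $\Lambda$. The ray $q+tp$, $t>0$, stays in
$\Lambda$, and so
\[
\sigma(p,q)=\sigma(p,q+tp)=t^{d-k}\,\sigma(p,p+q/t). \tag{10}
\]
Let $t\to\infty$, and recall that a polynomial in $p$ is determined by its
values on $\Lambda$. If $d<k$, we get $\sigma=0$, which is impossible. Hence
$d=k$, and $\sigma(p,q)=\sigma(p,p)$ does not depend on $q$. It is
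$W$-invariant because $I$ is. $\square$

{\bf Lemma 5.} {\em Every homogeneous $W$-invariant polynomial $P$ on $\cH$ is
the restriction of a homogeneous $K$-invariant polynomial $Q$ on $\cL$.}

{\bf Proof.} By a), $P$ extends to a $K$-invariant function $\overline P$ on
$\cL$. This function has polynomial growth, and it is continuous on the open
set in b). On $X^0$ the operator (2) is
$B=\Delta+\sum m_\alpha q_\alpha^{-1}\partial_\alpha$. The derivative
$\partial_\alpha P$ along $\alpha$ is odd under the reflection in the wall
$q_\alpha=0$, so it is divisible by $q_\alpha$. Thus $B$ preserves
$W$-invariant polynomials and lowers their degree by two.

For a $K$-invariant $f\in C_c^\infty(\cL)$, b) and (2) give
\[
\int_{\cL}\overline P\,\Delta_{\cL}f
=c\int_\Lambda P\,(Bf)\,\xi_0^2
=c\int_\Lambda(BP)\,f\,\xi_0^2
=\int_{\cL}\overline{BP}\,f .
\]
There are no boundary terms, since the polynomial $\xi_0^2$ vanishes on the
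walls. Averaging over $K$ shows that the first and last integrals agree for
every test function $f$. So $\Delta_{\cL}\overline P=\overline{BP}$ as
tempered distributions, and $\Delta_{\cL}^N\overline P=0$ when $2N>\deg P$.

The Fourier transform of $\overline P$ is therefore supported at the origin.
Hence $\overline P$ equals a polynomial $Q$ almost everywhere, and so
everywhere on the open set in b). This $Q$ is $K$-invariant and homogeneous,
and it restricts to $P$. $\square$

{\bf Theorem 2.} {\em Let $X$ be $X^0$, $X^-$ or $X^+$. All elements of $j(D)$
are admissible} IM {\em of the system of type} I, II {\em or} III{\em,
respectively, and no larger linear space consists of admissible} IM{\em.
Consequently $j$ is an isomorphism of $D$ onto the algebra $\tilde S$ of} [1].

{\bf Proof.} Let $Q\neq0$ be $K$-invariant of degree $k$. Lemma 3, applied to
its homogeneous components, shows that $I_Q$ is admissible of degree $k$. For
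type I it also shows that $I_Q\in\tilde S^I$.

Now let $E\supset j(D)$ be a linear space of admissible IM, and let $I\in E$
have degree $k$ and limit $I^0$. We show by induction on $k$ that $I\in j(D)$.
By Lemmas 4 and 5, the principal symbol of $I^0$ is $Q|_{\cH}$ for some
$K$-invariant $Q$, homogeneous of degree $k$. The operator $I^0-I^0_Q$ lies in
$\tilde S^I_k$ and has no terms of order $k$, so it is zero by Lemma 4. By (6)
and (9),
\[
\ep^k\,(I-I_Q)(\ep^{-1}p,\ep q)\to0 .
\]
But $I-I_Q$ lies in $E$ and is therefore admissible. So it is zero or has
degree less than $k$, and in either case it belongs to $j(D)$. Thus $E=j(D)$.

The last assertion follows by taking $E=\tilde S$, since $j$ is injective and
multiplicative. $\square$

{\bf Remark.} For type I, $\tilde S=\tilde S^I$ is a linear space by
construction. For types II and III, linearity is presupposed in [1], where it
is used in Corollary 2, and it cannot be omitted. Take $n\ge2$ and all
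$m_\alpha=2$ with $R$ reduced, so that $U=0$. Put
$L=\sum_{l<m}(q_lp_m-q_mp_l)^2$. Then $H^2$ and $H^2+L$ are admissible of
degree 4. Their difference $L$ is scale invariant and has order 2, so it is not
admissible. Hence $H^2+L\notin j(D)$. The first assertion of Theorem 2 holds in
all cases. So does the following description of $j(D)$, which involves no
asymptotic condition.

{\bf Corollary.} {\em The algebra $j(D)$ consists of all $W$-invariant
operators that commute with the operators $I_{Q_l}$ of Theorem} 1.

{\bf Proof.} The elements of $j(D)$ have these properties by Lemmas 2 and 3.
Conversely, the principal symbol $\sigma$ of such an operator $I$ satisfies
$(\nabla P_l(p),\nabla_q\sigma)=0$ for all $l$, so it does not depend on $q$.
By Lemma 5, $\sigma=Q|_{\cH}$. Then $I-I_Q$ has the same properties and lower
order, and induction applies. $\square$

\section{Systems of Type V}

Let $R$ be irreducible. The Hamiltonian $H^V$ is obtained from that of type I
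by adding $\omega^2\sum g_\alpha^2q_\alpha^2$, which by $W$-invariance equals
$\frac12\nu^2q^2$ for a constant $\nu$. By Lemma 1,
$H^V=j\big(\rad\frac12(-\Delta_{\cL}+\nu^2v^2)\big)$.

For a fixed sign, the components of $-i\partial_v\pm i\nu v$ commute with each
other. Commutation with the oscillator Hamiltonian on $\cL$ multiplies them by
$\pm\nu$. For $Q$ as in Lemma 3, put
\[
J_Q^\pm=j\big(\rad Q(-i\partial_v\pm i\nu v)\big),\qquad\text{so that}\qquad
[H^V,J_Q^\pm]=\pm k\nu\,J_Q^\pm . \tag{11}
\]
Operators with the same sign commute, and the principal symbol of $J_Q^\pm$ is
$Q|_{\cH}(p)$. The polynomials $Q_l$ of Theorem 1 therefore give $n$
independent commuting conserved quantities $e^{-ik\nu t}J_Q^+$, for every root
system.

This is the result of the substitution $p\to p\pm i\nu q$ invoked in [1]. For
$\nu\neq0$, (11) shows that these operators are not IM in the sense of
Definition 1. Complete integrability of type V in that strict sense is known
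for the classical root systems [14]. According to [15], it does not seem to be
known for the exceptional ones of rank greater than two. We do not claim it
here.

\end{document}
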